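\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title{The sharp 3-circle theorem for Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the curvature energy of a Willmore neck decays at the optimal rate $q=2$. The constants are independent of the multiplicity and of the codimension, and the conformal factor enters only through its oscillation on the two boundary circles. When the residues do not vanish, we give a pointwise estimate with their sharp contributions. As an application, we obtain a gap theorem with an absolute constant. We also construct non-flat Willmore immersions of $\C$ with arbitrarily small total curvature. They show that neither the decay nor the gap survives without some control of the conformal factor.
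\end{abstract}
\maketitle

\section{Introduction}

When a sequence of Willmore surfaces blows up, the bubbles are joined by long cylinders that carry little curvature on each segment of unit length. The energy identity and the behavior of the Gauss map are decided on these necks. The basic tools are the $\epsilon$-regularity theorems of Kuwert--Sch\"atzle \cite{KS} and Rivi\`ere \cite{R1}. Bernard and Rivi\`ere \cite{BR2} proved the energy identity for bounded conformal structures. Laurain and Rivi\`ere \cite{LR} found the residue that obstructs it in general.

Let $f:[0,T]\times S^1\to\R^n$, $T\ge1$, be a smooth conformal Willmore immersion with induced metric $g=e^{2u}(dt^2+d\theta^2)$, second fundamental form $A$ and mean curvature vector $H=\Delta_gf$. Put
\[
V=2H_t+4(H\cdot A_{ti})g^{ij}f_j-|H|^2f_t .
\]
The residues of $f$ are the vector $\tau_1\in\R^n$ and the linear form $\tau_2$ on $\mathfrak{so}(\R^n)$ given by
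\begin{equation}\label{tau}
\tau_1=-\int_{\{t\}\times S^1}V\,d\theta,\qquad
\tau_2(S)=\int_{\{t\}\times S^1}(2H\cdot Sf_t-V\cdot Sf)\,d\theta .
\end{equation}
They do not depend on $t$, and they vanish if $f$ extends to a Willmore immersion of a disk \cite[Section 2]{LY}. Translating $f$ by $p$ adds $\tau_1\cdot Sp$ to $\tau_2(S)$. We measure $\tau_2$ in the norm dual to the Hilbert--Schmidt norm, and we set
\[
\delta=\sup_{t\in[0,T-1]}\int_{[t,t+1]\times S^1}|A|^2dV_g .
\]

Using the 3-circle method of Qing and Tian \cite{QT}, Li and Yin \cite[Theorem 1.3]{LY} proved the following. Given $q<2$ and $m\in\mathbb Z_+$, there is $\delta_1(m,q)>0$ such that the conditions
\[
\text{(a) }\tau_1=0,\ \tau_2=0,\qquad\text{(b) }\sup|\nabla(u+mt)|<\delta_1,\qquad\text{(c) }\delta<\delta_1
\]
imply $\int_{[t,t+1]\times S^1}|A|^2dV_g\le C\delta(e^{-qt}+e^{-q(T-t)})$. They left open whether $q=2$ is possible.

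Several related results are known. Michelat and Rivi\`ere \cite{MR} have pointwise neck estimates, also with exponents below the endpoint. Li, Yin and Zhou \cite{LYZ} allow nonzero residues. For fixed $m$ and $q<2$, and along sequences with $\delta\to0$ and $\nabla(u+mt)\to0$, they compute the energy and the length of the neck from $\tau_2$. Li and Qi \cite{LQ} extend the method to almost harmonic functions. One of their inequalities on three consecutive segments is stated for $q=2$ as well, but iterating such an inequality loses part of the exponent, and their main theorem on long cylinders is for $q<2$. At an isolated branch point of a fixed surface, precise expansions are due to Bernard and Rivi\`ere \cite{BR1}.

Write $\av{\phi}(t)$ for the mean of $\phi$ over $\{t\}\times S^1$, and define
\[
\Lambda=1+\big\langle|u-\av u|\big\rangle(0)+\big\langle|u-\av u|\big\rangle(T).
\]
A constant is called \emph{absolute} if it depends on nothing, not even on $n$. Our main result is:

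\begin{thm}\label{main}
There are absolute constants $\epsilon_0>0$ and $C$ such that, if $\delta\le\epsilon_0$, $\tau_1=0$ and $\tau_2=0$, then
\begin{equation}\label{decay}
\int_{[t,t+1]\times S^1}|A|^2dV_g\le C\Lambda^2\delta\,\big(e^{-2t}+e^{-2(T-t)}\big)\qquad\text{for } t\in[0,T-1].
\end{equation}
\end{thm}

Condition (b) with $\delta_1$ small gives $\Lambda\le2$ for every $m$. So Theorem \ref{main} contains the theorem of Li and Yin and settles the case $q=2$. It also removes (b), and the threshold $\epsilon_0$ depends on neither the multiplicity nor $\Lambda$. We deduce it from a pointwise estimate in which (a) is removed too.

\begin{thm}\label{residue}
There are absolute constants $\epsilon_0>0$, $\ell_0\ge5$ and $C$ with the following property. Let $\delta\le\epsilon_0$, $\ell=\ell_0+\log\Lambda$ and $T\ge2\ell+1$. Then $|\nabla(u+mt)|\le\frac14$ on $[\ell,T-\ell]\times S^1$ for some integer $m\neq0$. Reverse the cylinder if necessary so that $m>0$, translate so that $f(T-\ell,0)=0$, and put $E(t)=\int_{[t-2,t+2]\times S^1}|A|^2dV_g$. Then on $[\ell,T-\ell]\times S^1$,
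\begin{equation}\label{upper}
\begin{split}
e^u|A|\le C\Big(&\sqrt{E(\ell)}\,e^{-(t-\ell)}+\sqrt{E(T-\ell)}\,e^{-(T-\ell-t)}\\
&+|\tau_2|+\mathbf 1_{\{m=1\}}(1+t-\ell)\,e^u|\tau_1|\Big),
\end{split}
\end{equation}
and conversely
\begin{equation}\label{lower}
|\tau_2|\le C\sqrt{E(t)} .
\end{equation}
\end{thm}

\begin{rem}
The rate is optimal for every $m$, and the term with $\tau_1$ cannot be omitted; see Section \ref{sec:sharp}. By \eqref{lower}, the term $|\tau_2|$ has the correct size.
\end{rem}

Li and Yin also proved a gap theorem on $\R\times S^1$ under the assumption $\sup|\nabla u|<\beta$, and asked whether the gap is independent of $\beta$ \cite[Section 6.2]{LY}. It is, and a growth condition suffices.

\begin{thm}\label{gap}
Let $f:\R\times S^1\to\R^n$ be a conformal Willmore immersion with $\av{|u-\av u|}(t)=o(e^{|t|})$ as $|t|\to\infty$. (This holds if $\nabla u$ is bounded.) If $\int|A|^2dV_g\le\epsilon_0$, then $A\equiv0$.
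\end{thm}

One would like to have Theorems \ref{main} and \ref{gap} with no reference to $u$ at all. Both of these statements are false.

\begin{thm}\label{example}
For every $\epsilon>0$ there is a smooth conformal Willmore immersion $f:\C\to\R^3$ with
\[
0<\int_\C|A|^2dV_g<\epsilon .
\]
Its induced metric is comparable to $e^{-2\Re\zeta^4}|d\zeta|^2$.
\end{thm}

\begin{rem}\label{rem:power}
Put $\zeta=e^{-t-i\theta}$ and restrict this immersion to $[-L,L]\times S^1$. The residues vanish, $\delta<\epsilon$ and $\Lambda=O(e^{4L})$, while some fixed segment carries positive energy. Letting $L\to\infty$, we see that no decay estimate holds with a constant independent of $u$. More precisely, $\Lambda^2$ in \eqref{decay} cannot be replaced by $\Lambda^\gamma$ with $\gamma<\frac12$. We do not determine the best power in $[\frac12,2]$.
\end{rem}

The proofs of Theorems \ref{main} and \ref{residue} use no limiting argument. In Section \ref{sec:system} we combine the Willmore and Codazzi equations into a Cauchy--Riemann system for two normal fields, whose coefficients do not involve $m$. In Section \ref{sec:eps} this system gives an $\epsilon$-regularity theorem that is uniform in $m$. In Section \ref{sec:circle} we estimate the nonconstant Fourier modes of the two fields by the Cauchy kernel of the cylinder, which decays exactly like $e^{-|t|}$. Their means are controlled by the residues, up to quadratic errors; this is a quantitative form of the link between $\tau_2$ and the critical mode of $H$ found in \cite{LY,LYZ}. The coefficient of the error term turns out to be summable along the neck, up to a constant of size $|\tau_2|$, so no exponent is lost. Section \ref{sec:proofs} completes the proofs, and Section \ref{sec:app} contains Theorems \ref{gap} and \ref{example}.

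Except in Section \ref{sec:example}, the letter $C$ and the constants in $O(\cdot)$ are absolute.

\section{An almost holomorphic system}\label{sec:system}

Let $z=t+i\theta$ and $\bar\partial=\frac12(\partial_t+i\partial_\theta)$. Gradients and integrals refer to the flat metric $dt^2+d\theta^2$ unless $dV_g$ is written. The dot product is extended complex bilinearly. Let $D$ be the normal connection, and set
\[
a=e^u|A|,\qquad h=e^uH,\qquad B=(f_{zz})^\perp .
\]
Thus $\int a^2=\int|A|^2dV_g$. We have
\begin{equation}\label{structure}
f_{zz}=2u_zf_z+B,\qquad f_{z\bar z}=\tfrac14e^{2u}H,\qquad a^2=\tfrac12|h|^2+8e^{-2u}|B|^2 ,
\end{equation}
and $-\Delta u=Ke^{2u}$ with $|K|e^{2u}\le a^2/2$. The normal projection $P$ satisfies $|\nabla P|\le Ca$, so $\nabla\xi=D\xi+O(a|\xi|)$ for any normal field $\xi$. The Codazzi equation reads
\begin{equation}\label{codazzi}
D_{\bar z}B=\tfrac14e^{2u}D_zH .
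\end{equation}
The Willmore equation $\Delta_g^\perp H+g^{ik}g^{jl}(A^\circ_{ij}\cdot H)A^\circ_{kl}=0$ and the Ricci equation give
\begin{equation}\label{willmore}
|D_t^2H+D_\theta^2H|+|D_{\bar z}D_zH|\le Ca^2|H| .
\end{equation}

For $\mu\in\R$ and $\lambda\ge1$, put $v=u+\mu t$ and
\begin{equation}\label{XY}
X=\frac1\lambda e^{u-i\mu\theta}D_zH,\qquad
Y=e^{-u+i\mu\theta}\Big(B+\frac{e^{2u}}{4\lambda}D_zH\Big).
\end{equation}
We use these fields on a disk for any $\mu$, and on the cylinder for integer $\mu$. The correction of $B$ in $Y$ is modeled on Goursat's representation of a biharmonic function by two holomorphic ones. Since $H$ is real, $e^u|DH|=2\lambda|X|$. By \eqref{structure},
\begin{equation}\label{compare}
a\le C(|h|+|X|+|Y|),\qquad |h|+|Y|\le C(a+|X|).
\end{equation}

\begin{lem}\label{lem:system}
We have
\[
|\bar\partial X|+|\bar\partial Y|\le C(|\nabla v|+a)(|X|+|Y|)+C|\lambda-\mu||X|+Ca^3 .
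\]
\end{lem}

\begin{proof}
Note that $2u_{\bar z}=-\mu+2v_{\bar z}$ and $\bar\partial(u-i\mu\theta)=v_{\bar z}$. Let $Z=\lambda^{-1}e^{u-i\mu\theta}D_{\bar z}D_zH$, so that $|Z|\le Ca^3$ by \eqref{willmore}. Using \eqref{codazzi}, we get
\[
D_{\bar z}X=v_{\bar z}X+Z,\qquad
D_{\bar z}Y=-v_{\bar z}Y+\tfrac14e^{2i\mu\theta}\big((\lambda-\mu+2v_{\bar z})X+Z\big).
\]
Replacing $D_{\bar z}$ by $\bar\partial$ costs $O(a|X|+a|Y|)$.
\end{proof}

\section{$\epsilon$-regularity for arbitrary multiplicity}\label{sec:eps}

\subsection{The estimate on a disk}
In this subsection $f$ is a smooth conformal Willmore immersion of the closed unit disk $\overline\D$ in the $z$-plane, $\mu\in\R$ and $v=u+\mu t$. The point of the next theorem is that its constants do not depend on $\mu$.

\begin{thm}\label{epsreg}
There is an absolute $\epsilon_1>0$ with the following property. Suppose that $\int_\D a^2\le\epsilon_1$, and that $\int_\Omega|\nabla v|\le\rho$ for every disk $\Omega\subset\D$, where $\rho$ is the radius of $\Omega$. Then
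\begin{equation}\label{eq:epsreg}
a+\frac{e^u|DH|}{1+|\mu|}\le C\|a\|_{L^2(\D)}\qquad\text{at }z=0 .
\end{equation}
\end{thm}

We begin with the case of bounded curvature.

\begin{lem}\label{bounded}
If $a\le2$ on $\D$ and $\int_\D|\nabla v|\le1$, then \eqref{eq:epsreg} holds.
\end{lem}

\begin{proof}
Replacing $z$ by $-z$ if necessary, assume $\mu\ge0$. Take $\lambda=1+\mu$ in \eqref{XY}, and put $U=(X,Y)$ and $e_0=\|a\|_{L^2(\D)}$. As $|\Delta v|\le2$, we have $|\nabla v|\le C$ on $\D_{9/10}$. On this disk, Lemma \ref{lem:system}, \eqref{compare} and the identity $u_t+\lambda=1+v_t$ give
\begin{equation}\label{local}
|\bar\partial U|\le C(|U|+|h|),\quad|\nabla h|\le C\lambda(|X|+|h|),\quad|h_t+\lambda h|\le C(\lambda|X|+|h|).
\end{equation}

Let $\chi$ be a cut-off function in $\D_{9/10}$. Multiply $D_t^2H+D_\theta^2H$ by $\chi^2e^{2u}H$ and integrate by parts. By \eqref{willmore} and $|\nabla u|\le C\lambda$, this gives $\int\chi^2e^{2u}|DH|^2\le C\lambda^2e_0^2$. Hence $U$ and $h$ are bounded by $Ce_0$ in $L^2(\D_{4/5})$.

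Now let $(p,p')$ be $(2,4)$ or $(4,\infty)$, and suppose that $U$ and $h$ are bounded by $Ce_0$ in $L^p(\D_r)$. We claim the same bound in $L^{p'}(\D_{r-1/5})$. The Cauchy formula with a cut-off, Young's inequality and the first inequality in \eqref{local} give $\|U\|_{L^{p'}(\D_{r-1/10})}\le Ce_0$. The second inequality and the Sobolev embedding, applied to $|h|$, give $\|h\|_{L^{p'}(\D_r)}\le C\lambda e_0$. For a cut-off $\chi$ in $\D_{r-1/10}$ with $\chi=1$ on $\D_{r-1/5}$, the third inequality then gives
\[
\|(\partial_t+\lambda)(\chi h)\|_{L^{p'}}\le C\lambda e_0 .
\]
On compactly supported functions, $\partial_t+\lambda$ is inverted by convolution in $t$ with $e^{-\lambda t}\mathbf 1_{\{t>0\}}$. This kernel has $L^1$ norm $1/\lambda$, so $\|\chi h\|_{L^{p'}}\le Ce_0$, and the claim follows.

Applying the claim twice, we find $|U|+|h|\le Ce_0$ on $\D_{2/5}$. We conclude by \eqref{compare}.
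\end{proof}

\begin{proof}[Proof of Theorem \ref{epsreg}]
We use the usual choice of a maximum point, as in \cite{S}. The change of variable $z\mapsto z_0+\rho z$ multiplies $a$ and $\mu$ by $\rho$. If $\D_\rho(z_0)\subset\D$, the rescaled $v$ satisfies $\int_\D|\nabla v|\le1$.

Let $(1-|z|)a(z)$ attain its maximum $M$ at $z_0$. Suppose $M>2$. Then $\rho=1/a(z_0)$ is less than $(1-|z_0|)/2$, so $\rho a\le2$ on $\D_\rho(z_0)$. Lemma \ref{bounded} on this disk gives $1\le C\sqrt{\epsilon_1}$, which is false for small $\epsilon_1$. Hence $M\le2$, and $a\le4$ on $\D_{1/2}$. Now apply Lemma \ref{bounded} to $f(z/2)$.
\end{proof}

\subsection{The conformal factor on a cylinder}
We return to the setting of the introduction.

\begin{lem}\label{factor}
For each $\eta\in(0,\frac14]$ there are $\epsilon_0(\eta)>0$ and $\ell_0(\eta)\ge5$ with the following property. If $\delta\le\epsilon_0$, $\ell=\ell_0+\log\Lambda$ and $T\ge2\ell$, then there is an integer $m\ne0$ such that on $[\ell-1,T-\ell+1]\times S^1$,
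\begin{equation}\label{eq:factor}
|\nabla(u+mt)|\le\eta,\qquad
a+\frac{e^u|DH|}{|m|}\le C\Big(\int_{[t-1,t+1]\times S^1}a^2\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa=Ke^{2u}$, extended by zero to $\R\times S^1$. Let $w=\Gamma*\kappa$, where $\Gamma$ is the Green function \eqref{green}. Then $w_0=u-\av u-w$ is harmonic and has zero mean on each circle. By \eqref{greenbound}, $\av{|w|}\le C\delta$, so $\av{|w_0|}\le C\Lambda$ on both boundary circles. The $k$-th Fourier coefficient of $w_0$ is therefore bounded by $C\Lambda(e^{-|k|t}+e^{-|k|(T-t)})$. It follows that
\[
|\nabla w_0|\le Ce^{-\ell_0}\qquad\text{on }[\ell-4,T-\ell+4]\times S^1 .
\]

Put $\mu(t)=-\av u'(t)$. Since $\mu'=\av\kappa$, we have $|\mu(t)-\mu(s)|\le C\delta$ for $|t-s|\le1$. Fix $s\in[\ell-3,T-\ell+3]$ and a disk $\Omega\subset[s-1,s+1]\times S^1$ of radius $\rho$. By \eqref{greenbound} and Fubini's theorem,
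\[
\int_\Omega|\nabla w|\le C\rho\int e^{-|t-s|}|\kappa|\le C\rho\delta .
\]
Hence $\int_\Omega|\nabla(u+\mu(s)t)|\le C(\delta+e^{-\ell_0})\rho\le\rho$, for a suitable choice of $\epsilon_0$ and $\ell_0$. Theorem \ref{epsreg} applies at every point of $\{s\}\times S^1$. It gives the second inequality in \eqref{eq:factor} there, with $1+|\mu(s)|$ in place of $|m|$.

In particular $|\kappa|\le C\delta$ on $[\ell-3,T-\ell+3]\times S^1$. Use this bound near the pole of $\Gamma$, and the $L^1$ bound for $\kappa$ elsewhere. We get $|\nabla w|\le C\delta$, and so
\[
|\nabla(u-\av u)|\le C(\delta+e^{-\ell_0})\qquad\text{on }[\ell-1,T-\ell+1]\times S^1 .
\]

It remains to locate $\mu(t)$ on this interval. By \eqref{structure}, the field $G=e^{-u}f_z$ has length $1/\sqrt2$ and satisfies $G_\theta=iu_tG+O(a)$. Integrating around the circle gives $|e^{2\pi i\mu(t)}-1|\le C\sqrt\delta$. Thus $|\mu(t)-m|\le C\sqrt\delta$ for an integer $m$, which is independent of $t$ by continuity. If $m=0$, then $G_\theta$ is small, and the unit vector $e^{-u}f_\theta$ is almost constant on the circle. This contradicts $\av{f_\theta}=0$. So $m\ne0$ and $1+|\mu|\le3|m|$, and \eqref{eq:factor} follows.
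\end{proof}

\section{3-circle lemma for the second fundamental form}\label{sec:circle}

In this section $f$ is a conformal Willmore immersion of $[0,N]\times S^1$ with $N\in\mathbb Z_+$ and $f(N,0)=0$. We fix $m\in\mathbb Z_+$, take $\mu=\lambda=m$ in \eqref{XY}, so that $v=u+mt$, and assume
\begin{equation}\label{small}
|\nabla v|\le\eta,\qquad a+|X|\le\eta\qquad\text{for some }\eta\in(0,\tfrac14].
\end{equation}
Put $\tau=|\tau_2|$ and
\[
b(t)=\max_\theta(a+|X|),\qquad\omega(t)=b(t)+\max_\theta|\nabla v|,\qquad r(t)=\frac{|\tau_1|}m\max_\theta e^u .
\]
For $1\le j\le N$, let $Q_j=[j-1,j]\times S^1$, and let $b_j,\omega_j,r_j$ be the maxima of $b,\omega,r$ over $[j-1,j]$.

\begin{thm}\label{circle}
There is an absolute $\eta\in(0,\frac14]$ such that \eqref{small} implies
\[
b_j\le C\big(b_1e^{-j}+b_Ne^{-(N-j)}+\tau+\mathbf 1_{\{m=1\}}\,j\,r_j\big),\qquad1\le j\le N .
\]
\end{thm}

\subsection{The means}

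\begin{lem}\label{means}
On each circle $\{t\}\times S^1$ we have
\[
r+\tau\le Cb,\qquad|\av X|+|\av Y|\le C(\tau+r+\omega b),\qquad|\av{v_t}|\le C\omega^2 .
\]
\end{lem}

\begin{proof}
The values of $e^u$ on one circle are comparable, since $|u_\theta|\le\eta$. A subscript $0$ denotes the value at $(t,0)$.

{\bf Step 1.} Let $\nu=e^{-u+im\theta}f_z$, so that $\nu\cdot\nu=0$ and $\nu\cdot\bar\nu=\frac12$. By \eqref{structure},
\[
\nu_\theta=i(v_t\nu+\sigma),\qquad\text{where }\sigma=e^{im\theta}\big(e^{-u}B-\tfrac14h\big).
\]
Hence $|\nu-\nu_0|\le C\omega$ and $\av{v_t\nu}+\av\sigma=0$. The field $\nu$ is tangent, $\sigma$ is normal, and $|P-P_0|\le Cb$. So $P_0\nu=O(b)$ and $P_0\sigma=\sigma+O(b^2)$. Applying $P_0$ to the last identity gives
\begin{equation}\label{sigma}
|\av\sigma|\le C\omega b .
\end{equation}
The same identity now gives $\av{v_t}\nu_0=O(\omega^2)$, which is the third assertion.

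{\bf Step 2.} An integration by parts in $\theta$ shows that
\[
\av{e^{u-im\theta}\,iD_\theta H}=-m\av{e^{u-im\theta}H}+O(\omega b).
\]
Since $D_{\bar z}=D_z+iD_\theta$ and $D_t=2D_z+iD_\theta$, it follows that
\begin{align}
\big\langle e^{u-im\theta}(H+m^{-1}D_{\bar z}H)\big\rangle&=\av X+O(\omega b),\label{parts1}\\
\big\langle e^{u-im\theta}(H+m^{-1}D_tH)\big\rangle&=2\av X+O(\omega b).\label{parts2}
\end{align}
We have $Y=\sigma+\frac14e^{u+im\theta}(H+m^{-1}D_zH)$. By \eqref{sigma} and the conjugate of \eqref{parts1},
\begin{equation}\label{meanY}
\av Y=\tfrac14\overline{\av X}+O(\omega b).
\end{equation}

{\bf Step 3.} By definition $V=2D_tH+O(e^{-u}a^2)$. So $|V|\le Cme^{-u}b$, which gives $r\le Cb$. Let $c=f+f_t/m$. Then
\[
mc_t=v_tf_t-v_\theta f_\theta+A_{tt},\qquad mc_\theta=v_\theta f_t+v_tf_\theta+A_{t\theta},
\]
so $|\nabla c|\le C\omega e^u/m$. Hence $|c-c_0|\le C\omega e^u/m$ on the circle. Also $|c_0|\le Ce^u/m$, because $f(N,0)=0$ and $u_t\le-3m/4$. Substituting $f=c_0+(c-c_0)-f_t/m$ in \eqref{tau}, we obtain for $|S|\le1$
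\[
\tau_2(S)=4\pi\big\langle(H+m^{-1}D_tH)\cdot Sf_t\big\rangle+O(r+\omega b).
\]
Now $f_t=2\Re(e^{u-im\theta}\nu)$. Replacing $\nu$ by $\nu_0$ and using \eqref{parts2}, we arrive at
\begin{equation}\label{torque}
\tau_2(S)=16\pi\Re\big(\av X\cdot S\nu_0\big)+O\big(|S|(r+\omega b)\big)\qquad\text{for all }S .
\end{equation}
In particular $\tau\le Cb$.

Finally, let $\xi=P_0\av X=\av X+O(b^2)$ and choose $S=\Re(\bar\xi\otimes\bar\nu_0-\bar\nu_0\otimes\bar\xi)$, where $(x\otimes y)w=(y\cdot w)x$. This matrix is real and skew-symmetric, $|S|\le2|\xi|$, and $S\nu_0=\bar\xi/4$. The first term on the right of \eqref{torque} is then $4\pi|\xi|^2$. So $|\xi|\le C(\tau+r+\omega b)$. Together with \eqref{meanY}, this proves the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{circle}}
For a nonnegative sequence $x$, write $(\K x)_j=\sum_{i=1}^Ne^{-|i-j|}x_i$, so that $x\le\K x$. Call $x$ \emph{slow} if $x_i\le e^{|i-j|}x_j$ for all $i,j$. Constants, $e^{\pm j}$, every $\K x$, and sums of slow sequences are slow. In particular,
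\[
\Phi_j=b_1e^{-j}+b_Ne^{-(N-j)}+\tau+\K(r+\omega b)_j
\]
is slow.

{\bf Step 1.} We claim that
\begin{equation}\label{bPhi}
b_j\le C\Phi_j .
\end{equation}
By Lemma \ref{lem:system} with $\lambda=\mu$, we have $|\bar\partial X|+|\bar\partial Y|\le C\omega_ib_i$ on $Q_i$. Lemmas \ref{cauchy} and \ref{means} give $|X|+|Y|\le C\Phi_j$ on $Q_j$. In view of \eqref{compare}, it remains to bound $h$.

{\it Case 1: $m\ge2$.} Since $\partial_t|H|\le|D_tH|$ almost everywhere, we have $\partial_t|h|\le-\frac{3m}4|h|+2m|X|$. We integrate from $t=0$ and use that $\Phi$ is slow. On $Q_j$ this gives
\[
|h|\le Cb_1e^{-3t/2}+C\Phi_j\,m\int_0^\infty e^{-(3m/4-1)s}ds\le C\Phi_j .
\]

{\it Case 2: $m=1$.} On each circle,
\[
e^u|H-\av H|\le C\max_\theta e^u|H_\theta|\le C\max_\theta(|X|+a^2),
\]
and this is at most $C\Phi_j$ on $Q_j$. For the mean, \eqref{tau} gives $\av H'=-\tau_1/4\pi+O(e^{-\av u}b^2)$. So $y=e^{\av u}\av H$ satisfies $|y'+y|\le C(r+\omega b)$. Integration from $t=0$ gives $|y|\le C\Phi_j$ on $[j-1,j]$. This proves \eqref{bPhi}.

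{\bf Step 2.} We show that $\omega$ is summable up to a constant of size $\tau$. Since $u_t\le-3m/4$, we have $r_i\le e^{-3m(i-1)/4}r_1$, and $r_1\le Cb_1$. Hence
\begin{equation}\label{Kr}
(\K r)_j\le Cb_1e^{-j}\ \text{ if }m\ge2,\qquad(\K r)_j\le Cb_1e^{-3j/4}\ \text{ if }m=1 .
\end{equation}
The function $v_z$ satisfies $|\bar\partial v_z|\le a^2$, and $|\av{v_z}|\le C\omega^2$ by Lemma \ref{means}. Apply Lemma \ref{cauchy} to $v_z$ and add \eqref{bPhi}. As $\omega\le2\eta$, we get
\[
\omega_j\le C\phi_j+C\eta(\K\omega)_j,\qquad\text{where }\phi_j=\eta\big(e^{-j/2}+e^{-(N-j)/2}\big)+\tau .
\]
Since $\K\phi\le C\phi$, the number $M=\max_j\omega_j/\phi_j$ satisfies $M\le C+C\eta M$. For small $\eta$ we conclude that
\begin{equation}\label{omega}
\omega_j\le C\phi_j .
\end{equation}

{\bf Step 3.} For $s>0$, consider the positive slow sequence
\[
\psi_j=b_1e^{-j}+b_Ne^{-(N-j)}+\tau+(\K r)_j+s,
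\]
and now let $M=\max_jb_j/\psi_j$. In $\K(\omega b)$ we split $\omega_i$ according to \eqref{omega}. For the decaying part we use $e^{-|i-j|}b_i\le M\psi_j$, and for the constant part we use $b_i\le\eta$. This gives
\[
\K(\omega b)_j\le C\eta M\psi_j\sum_{i=1}^N\big(e^{-i/2}+e^{-(N-i)/2}\big)+C\eta\tau\le C\eta(M+1)\psi_j .
\]
By \eqref{bPhi}, $M\le C+C\eta M$. So $M\le C$ for small $\eta$, and we may let $s\to0$.

For $m\ge2$, the theorem now follows from \eqref{Kr}. Let $m=1$. If $\tau j\ge1$, then \eqref{Kr} gives $(\K r)_j\le C/j\le C\tau$. If $\tau j<1$, then $\sum_{i\le j}\omega_i\le C$ by \eqref{omega}. Since $u_t=-1+v_t$, this yields $r_i\le Ce^{j-i}r_j$ for $i\le j$. Also $r_i\le r_j$ for $i>j$. Thus $(\K r)_j\le Cjr_j$, and the proof is complete. \qed

\section{The decay estimates}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{residue} and \ref{main}}
Take $\eta$ from Theorem \ref{circle}, and then $\epsilon_0$ and $\ell_0$ from Lemma \ref{factor}. Decrease $\epsilon_0$ so that \eqref{eq:factor} implies \eqref{small}.

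In the setting of Theorem \ref{residue}, Lemma \ref{factor} provides $m$. The reversal $(t,\theta)\mapsto(T-t,-\theta)$ changes the sign of $m$ and preserves $\delta$, $\Lambda$ and the norms of the residues. Choose $t_0\in(\ell-1,\ell]$ such that $N=T-\ell-t_0$ is an integer, and apply Theorem \ref{circle} to $f(t_0+t,\theta)$. By \eqref{eq:factor},
\[
b_1\le C\sqrt{E(\ell)},\qquad b_N\le C\sqrt{E(T-\ell)} .
\]
If $m=1$, then $r_j\le Ce^u|\tau_1|$ at every point of $Q_j$. This proves \eqref{upper}. The inequality \eqref{lower} follows from the bound $\tau\le Cb$ in Lemma \ref{means} and from \eqref{eq:factor}.

For Theorem \ref{main}, note that $e^\ell=C\Lambda$. If $t\le\ell$ or $t+1\ge T-\ell$, then \eqref{decay} follows from the definition of $\delta$. Otherwise $T\ge2\ell+1$ and $[t,t+1]\subset[\ell,T-\ell]$. The vanishing of both residues is preserved by translations, and $E\le4\delta$. So \eqref{decay} follows by squaring and integrating \eqref{upper}. \qed

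\subsection{Sharpness}\label{sec:sharp}
For $m\ge1$ and small $s>0$, consider the minimal surface
\[
f=\Re\int^\zeta\big(1-s^2\zeta^2,\ i(1+s^2\zeta^2),\ 2s\zeta\big)\zeta^{m-1}d\zeta,\qquad\zeta=e^{-z}.
\]
Its residues vanish, and $e^u=e^{-mt}(1+s^2e^{-2t})$, so $\Lambda=1$. Moreover
\[
a^2=\frac{8s^2e^{-2t}}{(1+s^2e^{-2t})^2}.
\]
Thus the exponent in \eqref{decay} cannot be increased for any $m$.

Next, invert the catenoid $(\cosh t\cos\theta,\cosh t\sin\theta,t)$ in the unit sphere. The result has $e^u=\cosh t/(\cosh^2t+t^2)$ and $|h|=4e^u|1-t\tanh t|$. So $\Lambda=1$, $m=1$, and $a$ is comparable to $te^{-t}$ for large $t$. Restrict it to $[t_0,T]\times S^1$, with $t_0$ large and fixed. By \eqref{lower} at the right end, $|\tau_2|\le CTe^{-T}$. At $t=T/2$, the first three terms in \eqref{upper} are therefore at most a fixed multiple of $e^{-T/2}$, whereas $a$ is comparable to $Te^{-T/2}$. Hence the term with $\tau_1$ is needed.

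\section{Applications}\label{sec:app}

\subsection{A uniform gap theorem}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\Lambda_L$ be the constant $\Lambda$ of the restriction of $f$ to $[-L,L]\times S^1$. By assumption $\Lambda_L=o(e^L)$, so $L-\log\Lambda_L\to\infty$. By Lemma \ref{factor}, \eqref{eq:factor} holds on all of $\R\times S^1$ with a single $m$, which we may take positive.

As $t\to-\infty$, we have $e^u\to\infty$, and $b(t)\to0$ because the total curvature is finite. The inequality $r\le Cb$ of Lemma \ref{means}, applied on unit segments, gives $\tau_1=0$. Then $\tau_2$ does not depend on the origin, and $\tau\le Cb$ gives $\tau_2=0$. By Theorem \ref{main}, for each fixed $t$,
\[
\int_{[t,t+1]\times S^1}|A|^2dV_g\le C\Lambda_L^2\,e^{-2(L-|t|)}\to0\qquad\text{as }L\to\infty .\qedhere
\]
\end{proof}

\subsection{Willmore planes with small total curvature}\label{sec:example}
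We now prove Theorem \ref{example}. The model is the classical locally univalent entire function
\[
F(\zeta)=\int_0^\zeta e^{-s^4}ds .
\]
Along the four half-axes it tends to the vertices $i^kc_0$ of a square, where $c_0=\int_0^\infty e^{-x^4}dx$. We push these four points alternately up and down, and minimize the total curvature.

A \emph{weak conformal immersion} is a $W^{2,2}_{loc}$ map whose induced metric is $e^{2u}|d\zeta|^2$ with $u\in L^\infty_{loc}$. We use three known facts about surfaces in $\R^3$.

\begin{itemize}
\item[(F1)] A weak conformal immersion of a disk satisfies $-\Delta u=Ke^{2u}$ weakly. If $\int|A|^2dV_g\le1$, this equation has a solution $v$ with $\|v\|_{L^\infty}\le C\int|A|^2dV_g$ (\cite{MS}; see \cite[Section 2 and Corollary 2.4]{KL}). By scaling and a weak limit, the same holds on $\C$.
\item[(F2)] Let $f$ be a Lipschitz map of a disk whose induced metric is comparable to the flat one and whose Gauss map is in $W^{1,2}$. Then, in suitable local bi-Lipschitz coordinates, $f$ is a weak conformal immersion (\cite[Theorem 5.1.1]{H}; see also \cite{R2}).
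\item[(F3)] A weak conformal immersion which is critical for $\int|H|^2dV_g$ under all variations $f+s\varphi$, $\varphi\in C_c^\infty$, is a smooth Willmore immersion (\cite{R1,R2}; see also the survey \cite{LMR}).
\end{itemize}

Let $\mathcal R(x_1,x_2,x_3)=(-x_2,x_1,-x_3)$. Call $f\in W^{2,2}_{loc}(\C,\R^3)$ \emph{admissible} if $f(i\zeta)=\mathcal Rf(\zeta)$ and its induced metric is comparable, almost everywhere on $\C$, to $e^{-2\Re\zeta^4}|d\zeta|^2$. Then $f(0)=0$, and the limit
\[
p(f)=\lim_{x\to+\infty}f(x)
\]
along the real axis exists.

\begin{lem}\label{uniformize}
Let $f$ be admissible. Suppose that, outside a compact set, the Beltrami coefficient of its metric is smooth and decays with all its derivatives faster than any power of $|\zeta|$. Then $f$ can be reparametrized as an admissible weak conformal immersion with the same $p(f)$ and the same total curvature.
\end{lem}

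\begin{proof}
By the measurable Riemann mapping theorem \cite{AIM}, there is a quasiconformal homeomorphism $\psi$ of $\C$ with this Beltrami coefficient and $\psi(0)=0$. In the coordinate $\xi=1/\zeta$, the coefficient is smooth near $\xi=0$ and vanishes there to infinite order. So $1/\psi(1/\xi)$ is a smooth diffeomorphism near $0$, and its Taylor series contains only powers of $\xi$. Normalize $\psi$ so that this series begins with $\xi$.

The metric is invariant under $\zeta\mapsto i\zeta$, so $\psi(i\zeta)=i\psi(\zeta)$ by uniqueness. Therefore the series is $\xi+O(\xi^5)$. Thus, as $\zeta\to\infty$,
\[
\psi=\zeta+O(|\zeta|^{-3}),\qquad d\psi\to\mathrm{Id},\qquad\psi^4=\zeta^4+O(1).
\]
The local coordinates of (F2) differ from $\psi$ by conformal changes of variable. So $f\circ\psi^{-1}$ is a weak conformal immersion, and it is admissible by the estimates above. Finally, $\psi^{-1}(x)=x+O(x^{-3})$, and $|\nabla f|$ tends to zero on the discs of radius $1$ about $x$ as $x\to+\infty$. Hence $p(f\circ\psi^{-1})=p(f)$.
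\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We may assume $\epsilon\le1$.

{\bf Step 1. A competitor.} Let $\chi$ be smooth and odd, with $\chi=1$ on $[1,\infty)$. Put $\phi(\zeta)=\chi(\Re\zeta^2)$ and $f_s=(F,s\phi):\C\to\C\times\R$. Since $F(i\zeta)=iF(\zeta)$ and $\phi(i\zeta)=-\phi(\zeta)$, we have $f_s(i\zeta)=\mathcal Rf_s(\zeta)$. On the support of $d\phi$,
\[
|F'|^{-1}=e^{\Re\zeta^4}=e^{2(\Re\zeta^2)^2-|\zeta|^4}\le e^{2-|\zeta|^4}.
\]
The induced metric is $|F'|^2(|d\zeta|^2+s^2|F'|^{-2}d\phi^2)$, so $f_s$ satisfies the assumptions of Lemma \ref{uniformize}. In the local coordinate $F$, the surface is the graph of $s\phi$. Hence
\[
\int|A|^2dV_g\le Cs^2\int_\C|F'|^{-2}\big(|\nabla^2\phi|+|\zeta|^3|\nabla\phi|\big)^2\le Cs^2 .
\]
Fix $s>0$ so small that this is less than $\epsilon$. Note that $p(f_s)=(c_0,0,s)$.

Let $\gamma=s/\sqrt{c_0^2+s^2}$, and let $\mathcal C$ be the class of admissible weak conformal immersions with
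\begin{equation}\label{constraint}
p_3(f)=\gamma|p(f)| .
\end{equation}
This class is invariant under dilations of $\R^3$. By Lemma \ref{uniformize}, the infimum of $\int|A|^2dV_g$ over $\mathcal C$ is less than $\epsilon$.

{\bf Step 2. The infimum is attained.} Let $f_k$ be a minimizing sequence with total curvature less than $\epsilon$, and let $v_k$ be given by (F1). The function $u_k+\Re\zeta^4-v_k$ is bounded and harmonic, hence constant. After dilating $f_k$, we have $|u_k+\Re\zeta^4|\le C$ uniformly in $k$.

Since $f_k(0)=0$ and $\Delta f_k=e^{2u_k}H_k$, the sequence is bounded in $W^{1,\infty}_{loc}\cap W^{2,2}_{loc}$. A subsequence converges to a map $f$ weakly in $W^{2,2}_{loc}$ and locally uniformly, and the gradients converge almost everywhere. So $f$ is an admissible weak conformal immersion. The bound $|p(f_k)-f_k(x)|\le C\int_x^\infty e^{-y^4}dy$ shows that $p(f_k)\to p(f)$. Hence $f\in\mathcal C$.

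The factors $e^{-u_k}P_k$ converge almost everywhere and are locally bounded. Therefore $e^{-u_k}P_k\nabla^2f_k$ converges weakly in $L^2_{loc}$ to $e^{-u}P\nabla^2f$. By lower semicontinuity, $f$ is a minimizer.

{\bf Step 3. The minimizer is Willmore.} Let $\varphi\in C_c^\infty(\C,\R^3)$ satisfy $\varphi(i\zeta)=\mathcal R\varphi(\zeta)$. For small $\rho$, the map $f+\rho\varphi$ is admissible, is conformal outside a compact set, and has the same limit $p$. By Lemma \ref{uniformize}, a reparametrization of it lies in $\mathcal C$. So the first variation of $\int|A|^2dV_g$ vanishes on $\varphi$.

The first variation is linear in $\varphi$. It is also invariant under the action $\varphi\mapsto\mathcal R^{-1}\varphi(i\,\cdot)$, which has order four. By averaging, it vanishes for every $\varphi\in C^\infty_c$. Now $|A|^2=|H|^2-2K$, and $K\,dV_g$ is a null Lagrangian. So (F3) shows that $f$ is a smooth Willmore immersion.

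{\bf Step 4. The minimizer is not flat.} Suppose $A\equiv0$. Then $f$ maps conformally into a plane, and $u+\Re\zeta^4$ is bounded and harmonic, hence constant. So $f=J\circ F$ for an injective linear conformal map $J:\C\to\R^3$. Consequently $p=J(c_0)$ is nonzero and orthogonal to $\mathcal Rp=J(ic_0)$. But $p\cdot\mathcal Rp=-p_3^2$, so $p_3=0$. This contradicts \eqref{constraint}.
\end{proof}

\appendix
\section{A 3-circle lemma for the Cauchy--Riemann operator}

On $\R\times S^1$, let
\begin{equation}\label{green}
\Gamma(t,\theta)=\sum_{k\ne0}\frac{e^{-|k||t|+ik\theta}}{4\pi|k|}=-\frac1{2\pi}\log\big|1-e^{-|t|+i\theta}\big| .
\end{equation}
For compactly supported $\phi$ we have $-\Delta(\Gamma*\phi)=\phi-\av\phi$ and $\av{\Gamma*\phi}=0$. If $|z|$ denotes the distance to the origin of the cylinder, the explicit formula gives
\begin{equation}\label{greenbound}
\av{|\Gamma|}(t)\le Ce^{-|t|},\qquad|\nabla\Gamma(z)|\le Ce^{-|t|}\big(1+|z|^{-1}\big).
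\end{equation}

\begin{lem}\label{cauchy}
Let $U:[0,N]\times S^1\to\C^d$ be smooth, and let $Q_j=[j-1,j]\times S^1$. Then for $1\le j\le N$,
\[
\max_{Q_j}|U-\av U|\le C\Big(e^{-j}\max_{Q_1}|U|+e^{-(N-j)}\max_{Q_N}|U|+\sum_{i=1}^Ne^{-|i-j|}\max_{Q_i}|\bar\partial U|\Big).
\]
\end{lem}

\begin{proof}
This is trivial for $j=1$ and $j=N$. Otherwise, take a cut-off $\chi(t)$ supported in $(0,N)$, equal to $1$ on $[1,N-1]$, with $|\chi'|\le2$. Since $\Delta=4\partial_z\bar\partial$, on $Q_j$ we have
\[
U-\av U=-4\,\Gamma_z*\big(\chi\bar\partial U+\tfrac12\chi'U\big).
\]
By \eqref{greenbound}, $\int_{Q_i}|\nabla\Gamma(z-z')|\,dt'd\theta'\le Ce^{-|i-j|}$ for $z\in Q_j$. The lemma follows.
\end{proof}

\end{document}
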